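\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}

\title{\bf A Degree Dichotomy for Swap Stability in Schelling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a swap Schelling game, agents of $k$ types fill the nodes of a graph, and two agents trade places if this gives both a larger share of same-type neighbors. Equilibria need not exist, and deciding whether they do is NP-complete. We determine the maximum degree at which this problem becomes hard when all agents are strategic. For maximum degree three we list all games without an equilibrium: they have two types, and are played on a cycle with a pendant leaf at every node or on one tree with ten nodes. In all other such games, an equilibrium can be found in polynomial time. For maximum degree four the problem is NP-complete, even on planar graphs with two types of equal size. We also prove NP-completeness for three types and maximum degree four, and for every fixed number of types on graphs of bounded degree.
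\end{abstract}

\section{Introduction}
Mild individual preferences about one's neighbors can add up to sharply divided cities. \citet{S69,S71} demonstrated this with a model in which agents of two types live on a line or a grid, and relocate when too few of the agents around them share their type. In the game-theoretic versions of the model \citep{CLM18,EGISV19,E19}, the city is an arbitrary graph, called the topology, and agents move only if they gain by doing so.

\citet{AEGV20} studied the case of a city without vacancies, where the only possible move is a swap that benefits both participants; see also the journal version \citep{AEGISV21}. They showed that equilibria may fail to exist for every number $k\ge2$ of types. For $k=2$ their example is a tree of maximum degree three. They went on to prove that, for every $k\ge 2$, deciding whether an equilibrium exists is NP-complete. Their reduction uses nodes of unbounded degree and many \emph{stubborn} agents, who never move. \citet{KBFN24} later proved hardness without stubborn agents.

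On the positive side, equilibria exist on regular graphs \citep{CLM18,E19}. \citet{BBLM20} extended this to graphs whose degrees differ by at most one, and to a class of graphs that includes the square grids. These results cover maximum degree two, but not maximum degree three. To our knowledge, the complexity of the existence problem was not known for any fixed degree bound above two, or for planar graphs. Both restrictions are natural for a model of housing.

\subsection{Our Contribution}
We show that the existence problem is easy for maximum degree three and NP-complete for maximum degree four. All agents are strategic, unless we say otherwise.

We first characterize the games of maximum degree at most three that have an equilibrium (Theorem~\ref{thm:subcubic}). With three or more types, all of them do. With two types, the only exceptions are the ten-agent example of \citet{AEGV20} and the games on a \emph{sun}, that is, a cycle with one leaf attached to each node, in which both types have odd size at least three. The proof gives a polynomial-time algorithm that finds an equilibrium whenever there is one. It also settles existence on these graphs for every tolerance threshold (Corollary~\ref{cor:tau}). This answers, for maximum degree three, the question of Agarwal \emph{et al.}\ about which topologies and thresholds guarantee an equilibrium.

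We then prove NP-completeness for two types of equal size on planar graphs of maximum degree four (Theorem~\ref{thm:two}), and for three types on graphs of maximum degree four (Theorem~\ref{thm:three}). By the characterization, the degree bound in both results is optimal unless $\mathrm{P}=\mathrm{NP}$. For every fixed $k\ge4$ we prove NP-completeness with a degree bound that depends only on $k$ (Theorem~\ref{thm:many}); here we do not determine the optimal bound. If we allow types that consist entirely of stubborn agents, then the transition is between degrees three and four for every $k\ge2$ (Corollary~\ref{cor:all}).

\subsection{Further Related Work}
Our existence proof starts from the potential function of \citet{CLM18} and \citet{E19}, which counts the edges between different types. \citet{BBLM20} refined it by breaking ties according to the number of agents with zero utility, and we use a similar tie-breaking rule. The new ingredient is a sequence of recolorings, not necessarily profitable for the agents, that either improves the potential or identifies the whole graph.

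Leaves are central to the non-existence proof of \citet{AEGV20}. They are also used by \citet{KBFN24}, who characterize the equilibria of two-type games on star-constellation graphs, which are built from stars with many leaves, and decide existence on these graphs in polynomial time. Our reductions build on both uses of leaves. Other work considers welfare guarantees \citep{BSV21}, single-peaked utilities \citep{BBLM22}, and agents who care only about the number of their neighbors \citep{DESV26}.

\section{Preliminaries}
A \emph{$k$-swap game} consists of a connected simple graph $G=(V,E)$ with $n$ nodes, called the \emph{topology}, and $n$ agents who are divided into $k\ge2$ nonempty \emph{types} $T_1,\dots,T_k$. The case $n=2$ is trivial, so we assume that $n\ge3$; in particular, no two leaves are adjacent. Each node hosts one agent. Agents of one type are interchangeable, so we regard types as colors and define an \emph{assignment} to be a coloring of $V$ in which each color $x$ is used exactly $|T_x|$ times.

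The \emph{utility} $U(v)$ of the agent at node $v$ is the fraction of the neighbors of $v$ that have the color of $v$. A swap of two agents is \emph{profitable} if it strictly increases the utility of both. An assignment without profitable swaps is an \emph{equilibrium}. This can be checked in polynomial time, so all our decision problems belong to NP.

An \emph{$x$--$y$ edge} is an edge whose endpoints have colors $x$ and $y$; it is \emph{mixed} if $x\neq y$. A leaf is \emph{stranded} if its edge is mixed. We will use two simple facts. The first appears for two types in \citep{AEGV20,BBLM20}, and the second underlies the examples of \citet{AEGV20}.

\begin{lemma}\label{lem:sum}
If the agents at $v$ and $w$ have a profitable swap, then they have different colors and $U(v)+U(w)<1$.
\end{lemma}

\begin{proof}
Agents of the same color would merely exchange their utilities. If the colors differ, the agent who moves from $v$ to $w$ obtains utility at most $1-U(w)$.
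\end{proof}

\begin{lemma}\label{lem:leaf}
Let $\ell$ be a stranded leaf of color $x$, and let its neighbor $p$ have color $y$. The agent at $\ell$ has no profitable swap if and only if every $x$--$y$ edge is incident with $p$.
\end{lemma}

\begin{proof}
An agent who moves from $v$ to $\ell$ obtains utility $1$ if $v\neq p$ and $v$ has color $y$, and utility $0$ otherwise. For such a node $v$, both agents gain exactly when $v$ has a neighbor of color $x$.
\end{proof}

\section{Existence of Equilibria}
In this section we consider topologies of maximum degree at most three. A node of degree three is a \emph{comb node} if it is adjacent to exactly one leaf, and a \emph{fork} if it is adjacent to exactly two. Thus, a sun is a cycle of comb nodes together with their leaves. The \emph{fork tree} is the tree with ten nodes in which a central node is adjacent to three forks.

\begin{theorem}\label{thm:subcubic}
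A $k$-swap game whose topology has maximum degree at most three has no equilibrium if and only if $k=2$ and either
\begin{itemize}
\item[(i)] the topology is a sun, and both types have odd size at least three, or
\item[(ii)] the topology is the fork tree, and both types have size five.
\end{itemize}
In all other cases an equilibrium can be computed in time polynomial in $n$.
\end{theorem}

\begin{proof}
We first deal with two-type games on suns and on the fork tree. Let red be the smaller type, and let $r\le n/2$ be its size. If all mixed edges of an assignment are incident with one node $p$, then it is an equilibrium. Indeed, a profitable swap would have to involve the agent at $p$, who would obtain utility $0$. This settles $r=1$.

On a sun with $r$ even, color $r/2$ consecutive cycle nodes and their leaves red. For $r=2$ the preceding observation applies, and for $r\ge4$ all utilities are at least $2/3$, so Lemma~\ref{lem:sum} applies. If $r\ge3$ is odd, every assignment has a stranded leaf $\ell$, say with neighbor $p$. In an equilibrium, the connected graph $G-\{p,\ell\}$ would be monochromatic by Lemma~\ref{lem:leaf}, but neither type has $n-2$ agents.

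On the fork tree, for $r=2,3,4$ we color red two sibling leaves, a fork with its leaves, or a fork with its leaves and the center, respectively. In each case all mixed edges share a node. For $r=5$, an equilibrium cannot have a stranded leaf, since the seven nodes outside its branch would be monochromatic by Lemma~\ref{lem:leaf}. So the three branches are monochromatic, which is impossible as $5\equiv2\pmod 3$.

\medskip
\noindent{\bf The potential.}
From now on, assume that the game is not a two-type game on a sun or on the fork tree. A pair of colors $\{x,y\}$ is a \emph{conflict} if there is a stranded leaf whose edge is an $x$--$y$ edge, and some $x$--$y$ edge is not incident with the neighbor of this leaf. Whether $\{x,y\}$ is a conflict depends only on the set of $x$--$y$ edges. Let $\sigma$ be an assignment that lexicographically minimizes
\[
\Psi=(\text{number of mixed edges},\ \text{number of stranded leaves},\ \text{number of conflicts}).
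\]
Suppose, for a contradiction, that $\sigma$ has a profitable swap.

As observed by \citet{BBLM20}, a profitable swap between nodes of degrees $2\le d\le d'\le3$ reduces the number of mixed edges. To see this, let the agent leaving the node of degree $d$ have $a$ same-colored neighbors before the swap and $a'$ after it, and define $b,b'$ likewise for her partner. Then $a'>ad'/d\ge a$ and $b'>bd/d'\ge b-1$, so the number of mixed edges drops by $a'+b'-a-b\ge1$.

The swap therefore involves a leaf $\ell$, which must be stranded. Call its color red and the color of its neighbor $p$ blue. By Lemma~\ref{lem:leaf}, these colors form a conflict.

To \emph{flip} a node is to change its color from red to blue or vice versa. All colorings below are obtained from $\sigma$ by flips. We refer to red--blue edges as \emph{fronts}, and to fronts incident with a leaf as \emph{leaf fronts}. Let $\sigma$ have $m+1$ fronts, of which $\mu$ are leaf fronts; then $m\ge1$ and $\mu\ge1$. If an edge has an endpoint of a third color, flips do not affect whether it is mixed. Hence, by the choice of $\sigma$,
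\begin{equation}\label{eq:min}
\begin{minipage}{0.82\textwidth}
every assignment obtained by flips has at least $m+1$ fronts, and if it has exactly $m+1$, then at least $\mu$ of them are leaf fronts.
\end{minipage}
\end{equation}

A coloring is \emph{tight} if it has exactly $m$ fronts and either red or blue, its \emph{surplus color}, is used exactly once more than in $\sigma$. In a tight coloring, the \emph{head} of a front is its endpoint of the surplus color, and the other endpoint is its \emph{tail}. Flipping $\ell$ in $\sigma$ gives a tight coloring $\sigma_0$ with $\mu-1$ leaf fronts.

\begin{lemma}\label{lem:head}
In a tight coloring, the head $v$ of a front $uv$ has degree three, and both of its neighbors other than $u$ have the color of $v$. If the coloring has fewer than $\mu$ leaf fronts, one of these two neighbors is a leaf.
\end{lemma}

\begin{proof}
Suppose that $v$ is incident with $f\ge1$ fronts and has $g$ neighbors of its own color. Flipping $v$ gives an assignment with $m-f+g$ fronts, so $g>f$ by~\eqref{eq:min}. Since $f+g\le3$, we get $f=1$ and $g=2$. The assignment then has exactly $m+1$ fronts, and hence at least $\mu$ leaf fronts. If there were fewer before the flip, one of the two new fronts is a leaf front.
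\end{proof}

If a tight coloring has fewer than $\mu$ leaf fronts, we can therefore \emph{push} any front $uv$: we flip its head $v$ and a leaf of the same color adjacent to $v$. This replaces $uv$ by the front $vw$, where $w$ is the third neighbor of $v$. All other fronts, and the colors of their endpoints, stay the same. The new coloring is tight with the opposite surplus color, so on each of the other fronts the head and the tail exchange roles.

\medskip
\noindent{\bf Case 1: $m=1$.}
Let $v$ be the head of the only front of $\sigma_0$. By Lemma~\ref{lem:head}, $v$ is adjacent to a blue leaf $\ell'$. Flipping $\ell'$ gives an assignment with as many mixed edges and stranded leaves as $\sigma$. Both of its fronts are incident with the non-leaf $v$, so red and blue no longer form a conflict. It differs from $\sigma$ only at the leaves $\ell$ and $\ell'$, whose neighbors are blue, so no other pair of distinct colors is affected. Thus $\Psi$ has decreased, a contradiction.

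\medskip
\noindent{\bf Case 2: $m\ge2$.}
Call a tight coloring \emph{clean} if it has no leaf fronts. Then $\sigma_0$ is clean. Indeed, the head of each front has degree three by Lemma~\ref{lem:head}, and so does its tail, which becomes a head when we push a different front. Since $\mu\ge1$, Lemma~\ref{lem:head} also shows that in a clean coloring every head is a comb node or a fork. In a clean coloring, pushing a front whose head is a comb node gives another clean coloring.

\begin{lemma}\label{lem:fork}
Suppose that, in a clean coloring, the head of a front $e$ is a fork. Let $uv$ be another front, with tail $u$. Then $u$ has exactly two neighbors $x,y$ besides $v$, and both are forks. Moreover, there is a clean coloring in which $ux$ and $uy$ are fronts with tail $u$.
\end{lemma}

\begin{proof}
By symmetry, let the surplus color be blue. Push $e$. Now $u$ is the head of $uv$, so it has degree three and its other neighbors $x,y$ are red. Next, flip the second leaf of the fork from blue to red, and flip $u$ from red to blue. The result is tight, with surplus color red, and its fronts are the original ones with $e$ and $uv$ replaced by $ux$ and $uy$. The heads $x$ and $y$ have degree three, so this coloring is clean. As $v$ also has degree three, $u$ is not adjacent to a leaf.

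If $x$ were a comb node, pushing $ux$ would give a clean coloring in which $u$ is the head of $uy$. This is impossible, because $u$ is neither a comb node nor a fork. Hence $x$ is a fork, and by symmetry so is $y$.
\end{proof}

Suppose that some head in a clean coloring is a fork. Apply Lemma~\ref{lem:fork}, and then apply it again to the resulting coloring, with $ux$ as $e$ and $uy$ as the other front. It follows that all three neighbors $x,y,v$ of $u$ are forks, so $G$ is the fork tree. Each of $x,y,v$ has been a head, so by Lemma~\ref{lem:head} all ten nodes are red or blue. Thus $k=2$, contrary to our assumption.

Hence, in clean colorings all heads are comb nodes. Start from $\sigma_0$ and a front $v_0v_1$ with head $v_1$. Push it, obtaining a front $v_1v_2$ whose head is still $v_1$, and then push any other front. We reach a clean coloring in which the head of $v_1v_2$ is $v_2$. Repeating these two pushes produces a walk $v_1,v_2,\dots$ of comb nodes with $v_{i+1}\ne v_{i-1}$. Within $n$ steps it closes a cycle of comb nodes. As $G$ is connected, it consists of this cycle and its leaves. Every node of the cycle has been a head, so again all nodes are red or blue. We have a two-type game on a sun, which is the final contradiction.

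\medskip
\noindent{\bf Computation.}
The argument uses the minimality of $\sigma$ only against polynomially many explicitly constructed assignments. Hence, if we run it on an arbitrary assignment that is not an equilibrium, one of the constructed assignments has a smaller value of $\Psi$. Since $\Psi$ takes $O(n^3)$ values, iterating this step finds an equilibrium in polynomial time.
\end{proof}

In the model with a \emph{tolerance threshold} $\tau\in(0,1]$, the agent at $v$ has utility $\min\{U(v),\tau\}$.

\begin{corollary}\label{cor:tau}
On topologies of maximum degree at most three, an equilibrium always exists if $\tau\le2/3$. If $\tau>2/3$, the games without an equilibrium are exactly those listed in Theorem~\ref{thm:subcubic}.
\end{corollary}

\begin{proof}
Every value of $U$ below $1$ is at most $2/3$, so a threshold $\tau>2/3$ does not change which swaps are profitable. Let $\tau\le2/3$. A profitable swap is also profitable without the threshold, so it reduces the number of mixed edges if it involves no leaf. If it involves a leaf, the two agents have at most one same-colored neighbor in total before the swap, and at least two after it. Thus any assignment with the fewest mixed edges is an equilibrium.
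\end{proof}

\section{Complexity of Deciding Existence}
The obstruction on suns is one of parity: nodes and their leaves come in pairs, and a type of odd size must split a pair. With maximum degree four, we can arrange that such an obstruction is avoidable only by solving a hard problem. We begin with two types.

\begin{theorem}\label{thm:two}
Deciding whether a $2$-swap game has an equilibrium is NP-complete, even if all agents are strategic, the two types have equal size, and the topology is planar with maximum degree four.
\end{theorem}

\begin{proof}
We reduce from {\sc Vertex Cover} on connected cubic planar graphs, which is NP-hard \citep{M01}. Let $H=(X,Y)$ be such a graph, and let $K$ with $1\le K<|X|$ be the bound on the size of the cover. Note that $2|Y|=3|X|$. Set
\[
h=2|Y|+1,\qquad w=h+|X|+1,\qquad W=hw,
\]
\[
\beta=hW+3Kw+(h+K),\qquad \rho=(|X|-K)(3w+1),
\]
so that $4\le\rho<W$. A \emph{light link} is a path with $w$ new interior nodes, and a \emph{heavy link} is a path with $W$ new interior nodes; the two ends of a link may coincide. Fix $y^*\in Y$. The topology $G$ is built as follows.
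\begin{itemize}
\item The \emph{branch nodes} are the elements of $X\cup Y$, a node $z_y$ for each $y\in Y$, and a node $s$. Exactly $h$ of them lie outside $X$.
\item Each $y\in Y$ is joined by light links to its two endpoints in $X$, and by a heavy link to $z_y$. For $y\ne y^*$, a heavy link joins $z_y$ to itself. Two heavy links join $z_{y^*}$ to $s$. In total there are $h-1$ light links and $h$ heavy links, and we have created $\beta+\rho$ nodes.
\item The \emph{stem} is a path $t_1,\dots,t_r$ of $r=\beta-\rho$ new nodes, with $t_1$ adjacent to $s$. The $2\beta$ nodes created so far form the \emph{core}. We attach one leaf to every core node.
\item The \emph{switch} has six nodes $\gamma_0,\dots,\gamma_5$. The nodes $\gamma_0,\dots,\gamma_4$ are pairwise adjacent, except for $\gamma_0$ and $\gamma_4$. The node $\gamma_5$ is a leaf attached to $\gamma_4$, and $\gamma_0$ is adjacent to $t_r$.
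\end{itemize}
The graph $G$ has maximum degree four. It is planar, since it arises from a subdivision of $H$ by attaching planar graphs at single nodes. It has $4\beta+6$ nodes, and each type has $2\beta+3$ agents.

\medskip
\noindent{\bf From a cover to an equilibrium.}
Let $X'$ be a vertex cover, which we may assume to have size exactly $K$. Color blue the branch nodes outside $X$, all heavy links, the nodes of $X'$, and the $3K$ light links at $X'$. These are $\beta$ core nodes. Also color blue their leaves and $\gamma_1,\gamma_2,\gamma_3$, and color everything else red. This is an assignment.

Outside the switch, a blue node with a red neighbor belongs to $Y\cup\{s\}$ and has only one red neighbor, so all blue utilities there are at least $3/4$. All red utilities outside the switch are at least $2/3$. In the switch, $\gamma_0$ and $\gamma_4$ have utility $1/4$, the three blue nodes have utility $1/2$, and $\gamma_5$ has utility $1$. By Lemma~\ref{lem:sum}, only a swap of $\gamma_0$ or $\gamma_4$ with one of $\gamma_1,\gamma_2,\gamma_3$ could be profitable. Such a swap leaves the red agent with utility $1/4$, so we have an equilibrium.

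\medskip
\noindent{\bf From an equilibrium to a cover.}
Fix an equilibrium.

\begin{lemma}\label{lem:nostranded}
No leaf is stranded.
\end{lemma}

\begin{proof}
If $p$ is the neighbor of a stranded leaf, then every component of $G-p$ is monochromatic by Lemma~\ref{lem:leaf}. It suffices to find a connected set of at least $\beta+2$ core nodes that avoids $p$, since together with its leaves it has more nodes than a type has agents. If $p$ lies in the stem or in $\{s,\gamma_4\}$, take the core without the stem and $s$; it has $\beta+\rho-1$ nodes. Otherwise, take the stem, $s$, and the interior of a heavy link at $s$ chosen to avoid $p$; these are $\beta-\rho+1+W$ nodes.
\end{proof}

Both types have odd size, so each color appears an odd number of times in the switch. Since $\gamma_5$ has the color of $\gamma_4$, both colors appear on $\gamma_0,\dots,\gamma_4$. The types have equal size, so we may assume that red appears on one or two of these five nodes. The switch then has three or five blue nodes, and the core has $\beta$ or $\beta-1$ blue nodes.

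\begin{lemma}\label{lem:strong}
Every blue core node $v\neq t_r$ has $U(v)\ge3/4$.
\end{lemma}

\begin{proof}
Some red node $\gamma\in\{\gamma_0,\dots,\gamma_4\}$ has at least three blue neighbors: take a red node among $\gamma_1,\gamma_2,\gamma_3$ if there is one, and a red node among $\gamma_0,\gamma_4$ otherwise. Suppose that $U(v)<3/4$, and swap the agents at the non-adjacent nodes $v$ and $\gamma$. The blue agent obtains utility at least $3/4$, and the red agent obtains $1-U(v)>1/4\ge U(\gamma)$. Both gain, a contradiction.
\end{proof}

Stem nodes and interior nodes of links have degree three. So, if one of them other than $t_r$ is blue, all its neighbors are blue. In particular, a link either has a red interior or is entirely blue, including its ends. Furthermore, a blue branch node has at least two blue neighbors in the core.

If some $t_i$ with $i<r$ were blue, then so would be the whole stem, the node $s$, and a heavy link at $s$. This would give more than $\beta$ blue core nodes. Hence $t_r$ is the only stem node that can be blue. Let $h'$, $l'$ and $b'$ be the numbers of blue heavy links, light links and branch nodes. Counting the blue core nodes outside the stem gives
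\[
h'W+l'w+b'=hW+3Kw+(h+K-j)\qquad\text{for some } j\in\{0,1,2\}.
\]
Both $b'$ and $h+K-j$ lie in $[0,w)$, both $l'$ and $3K$ lie in $[0,h)$, and $W=hw$. Therefore $b'=h+K-j$, $l'=3K$ and $h'=h$. All heavy links are blue, and hence so are the $h$ branch nodes outside $X$. Consequently, at most $K$ nodes of $X$ are blue. Each $y\in Y$ is blue and has at least two blue core neighbors, so one of its light links is blue. The blue nodes of $X$ thus form a vertex cover.
\end{proof}

\citet{AEGV20} extend their hardness result to more types by adding stubborn agents, who occupy prescribed nodes and take part in no swaps. The same device gives a dichotomy for every $k$.

\begin{corollary}\label{cor:all}
Fix $k\ge2$, and consider $k$-swap games in which each type is either entirely strategic or entirely stubborn. The existence problem is solvable in polynomial time for maximum degree at most three. It is NP-complete on planar graphs of maximum degree four, even with only $k-2$ stubborn agents.
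\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:subcubic} applies if we count only conflicts between strategic colors, because it only moves agents of two colors that have a profitable swap. Its exceptional cases arise only when these two colors cover all nodes, so an equilibrium always exists if there is a stubborn type.

For hardness, attach a path of $k-2$ new nodes to $t_r$ in the proof of Theorem~\ref{thm:two}, and place stubborn agents of distinct new types on it. Among the old nodes, only $t_r$ is affected. In the equilibrium that we constructed it is red and has utility at least $3/4$. In the converse direction, Lemma~\ref{lem:nostranded} still holds for the old leaves, and the utility at $t_r$ is never used.
\end{proof}

A third \emph{strategic} type calls for a different reduction. We now use parity to force a stranded leaf. By Lemma~\ref{lem:leaf}, two types must then be kept apart by the others, so an equilibrium contains a vertex separator. Finding small balanced separators is hard for maximum degree three \citep{BJ92}; we give a direct reduction, since we also need exact type sizes and stability.

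\begin{theorem}\label{thm:three}
Deciding whether a $3$-swap game has an equilibrium is NP-complete, even if all agents are strategic and the topology has maximum degree four.
\end{theorem}

\begin{proof}
We reduce from {\sc Minimum Bisection} \citep{GJS76}: given a graph with an even number $\nu\ge4$ of vertices and an integer $K\ge0$, can the vertices be split into two halves with at most $K$ edges between them? We may assume that $K$ is at most the number of edges. Add one edge between every two vertices, then double all edges, and finally add loops to obtain a connected $d$-regular multigraph $F$ with $d$ even. Its number of edges $m=\nu d/2$ is even, and so is the size of every cut. Put $g=2K+\nu^2/2$, so that $g$ is even and $8\le g\le m$. We must decide whether $F$ has a bisection with at most $g$ crossing edges.

Let $t=m+2$. A \emph{block} consists of $2t$ disjoint cycles of length $t$, which we call \emph{lines}: $t$ rows and $t$ columns. For all $i,j$, the $j$-th node of row $i$ is joined to the $i$-th node of column $j$. In each of $d$ distinct rows we then subdivide one edge by a new node, called a \emph{port}. A block has $b=2t^2+d$ nodes.

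The graph $H$ has a block for each vertex of $F$. For each edge of $F$ it has a \emph{connector}, a node adjacent to one port at each end of the edge; every port is used once. The topology $G$ is obtained by attaching a leaf to every node of $H$, and has maximum degree four. With $a=(\nu b+m-g)/2$, there are $2a+1$ red, $2a-1$ blue and $2g$ green agents.

Suppose that $F$ has a bisection with $c\le g$ crossing edges. By regularity, each side spans $(m-c)/2$ edges. Color green the connectors of the crossing edges and $(g-c)/2$ further connectors on each side. Color the remaining $a$ nodes of one side red and those of the other side blue, and give every leaf the color of its neighbor. Finally, recolor red the leaf of one blue block node that is not a port. Its edge is the only red--blue edge, so its agent has no profitable swap by Lemma~\ref{lem:leaf}. All other red and blue agents have utility at least $3/4$, and green agents have utility at least $1/3$. By Lemma~\ref{lem:sum}, this assignment is an equilibrium.

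Conversely, consider an equilibrium. The leaf edges of $G$ form a perfect matching, so by Lemma~\ref{lem:leaf} each pair of distinct colors appears on at most one of them. The parities of the type sizes leave two possibilities. In each we delete some nodes from $H$, and call a line \emph{intact} if it contains no deleted node.
\begin{itemize}
\item \emph{There are exactly two mixed leaf edges, one red--green and one blue--green.} Delete their endpoints in $H$. Exactly $g-1\ge7$ green nodes of $H$ remain, and by Lemma~\ref{lem:leaf} they form a union of components. At most two lines are not intact. Hence at most five remaining nodes are neither on nor adjacent to an intact line: two nodes where a row is joined to a column, two ports, and one connector. So some green component contains an intact line. This is impossible, since $t>g$.

\item \emph{There is exactly one mixed leaf edge, and it is red--blue.} Delete its endpoint in $H$ and the $g$ green nodes of $H$. Every remaining component is red or blue by Lemma~\ref{lem:leaf}, and at most $a$ nodes of each color remain. Since $t>g+1$, every block has an intact row and an intact column, so its intact lines lie in one component. Give the color of this component to the corresponding vertex of $F$.

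At most $(g+1)(t+1)<t^2$ nodes lie on lines that are not intact. If more than $\nu/2$ vertices of $F$ had the same color, then more than $\nu b/2+b-t^2>a$ nodes of this color would remain. So we have a bisection. For each crossing edge, its connector or one of the two rows containing its ports must contain a deleted node. These sets are disjoint for different edges, so at most $g+1$ edges cross. As all cuts are even, at most $g$ do.
\end{itemize}
Thus an equilibrium exists if and only if the required bisection does.
\end{proof}

With more types it is easier to keep two of them apart. To retain hardness we use expanders, at the price of a larger degree.

\begin{theorem}\label{thm:many}
For every $k\ge3$ there is a constant $\Delta_k=k^{O(1)}$ such that deciding whether a $k$-swap game has an equilibrium is NP-complete, even if all agents are strategic and the topology has maximum degree at most $\Delta_k$.
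\end{theorem}

\begin{proof}
An \emph{$a$-separation} of a graph is a pair of disjoint sets of $a$ nodes each, with no edge between them.

\begin{lemma}\label{lem:separation}
For every $k\ge3$ there is $D=k^{O(1)}$ for which the following is NP-hard: given a connected graph $H$ of maximum degree at most $D$ and a positive integer $a\le|V(H)|/k$, decide whether $H$ has an $a$-separation.
\end{lemma}

\begin{proof}
A set of nodes in a digraph is \emph{closed} if no arc leaves it. We first show that it is NP-hard to decide whether a digraph $Q$ with $m$ nodes, each incident with at most three arcs, has a closed set of size $m/2$. This adapts the classical reduction from {\sc Clique} to {\sc Partially Ordered Knapsack}; see \citet{GJ79}.

Consider a graph with $\nu$ vertices and at least $\binom K2$ edges, where $2\le K\le\nu$. Create a directed cycle of length $\nu$ for each vertex and one of length $\nu(\nu+1)$ for each edge. Using pairwise disjoint arcs, join the cycle of each edge to the cycles of its two endpoints. Closed sets are unions of these cycles. A closed set of size $t=K\nu+\binom K2\nu(\nu+1)$ must consist of $K$ vertex cycles and $\binom K2$ edge cycles, so it exists exactly when there is a clique of size $K$. If the digraph has $m_0$ nodes so far, add directed cycles of lengths $2m_0-t$ and $m_0+t$, with an arc from the second to the first. Now $m=4m_0$, and a closed set of size $m/2$ consists of the first new cycle and a closed set of $t$ old nodes.

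Let $\eps=1/(4(k+2))$, and let $N$ be the smallest perfect square with $\eps N\ge2m$. There is an explicit $8$-regular multigraph on $N$ vertices whose nontrivial eigenvalues have absolute value at most $5\sqrt2<8$ \citep[Section~8]{HLW06}. A suitable power $Z$ of it is connected and $d$-regular, with $d=k^{O(1)}$ and nontrivial eigenvalues of absolute value at most $\eps d$. The expander mixing lemma \citep[Section~2]{HLW06} states that
\[
\bigl|e(S,T)-d|S||T|/N\bigr|\le\eps d\sqrt{|S||T|}
\]
for all vertex sets $S,T$, where $e(S,T)$ is the sum of the adjacency matrix over $S\times T$. Write $\Gamma(S)$ for the set of vertices with a neighbor in $S$. Since $e(S,\Gamma(S))=d|S|$, we obtain:
\begin{itemize}
\item[(a)] if $|S|,|T|>\eps N$, then $e(S,T)>0$;
\item[(b)] $|\Gamma(S)|\ge\min\{N/2,\ |S|/(4\eps^2)\}$ for every $S$.
\end{itemize}

The nodes of $H$ are $k+1$ copies $V_1,\dots,V_{k+1}$ of $V(Z)$, called \emph{layers}, and two copies $Q_1,Q_2$ of $V(Q)$. Let $\pi:V(H)\to V(Z)$ be the natural map on each layer and injective on $Q_1\cup Q_2$. Put $L=V_1\cup Q_1$ and $R=V_2\cup Q_2$. Join distinct nodes whose images under $\pi$ are adjacent in $Z$, unless one is in $L$ and the other in $R$. Also join the copy of $u$ in $Q_1$ to the copy of $v$ in $Q_2$ whenever $u=v$ or $(u,v)$ is an arc. Then $H$ is connected, through $V_3$, and has maximum degree at most $D=(k+2)d+4$. Set $a=N+m/2$, so that $ka\le|V(H)|$.

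If $C$ is a closed set of size $m/2$, then $V_1$ together with the copy of $C$ in $Q_1$, and $V_2$ together with the copy of its complement in $Q_2$, form an $a$-separation.

Conversely, let $(A,B)$ be an $a$-separation. Since $(k+1)\eps N+2m\le N/4<a$, there are $i,j$ with $|A\cap V_i|>\eps N$ and $|B\cap V_j|>\eps N$. By (a), every such pair satisfies $\{i,j\}=\{1,2\}$. After possibly exchanging $A$ and $B$, the only such pair is $(1,2)$. Thus $A'=A\setminus L$ and $B'=B\setminus R$ have at most $N/4$ nodes each.

As $|\pi(A')|\ge|A'|/(k+2)$, property (b) gives $|\Gamma(\pi(A'))|\ge2|A'|$. The corresponding nodes of $V_2$ are in $A'$ or adjacent to it, so $|B\cap V_2|\le N-2|A'|$. Symmetrically, $|A\cap V_1|\le N-2|B'|$. Hence
\[
2N+m=|A|+|B|\le2N+|A\cap Q_1|+|B\cap Q_2|-|A'|-|B'|.
\]
The sets $A\cap Q_1$ and $B\cap Q_2$ are copies of disjoint subsets of $V(Q)$. It follows that $A'=B'=\varnothing$ and that these subsets are complementary halves. No arc goes from the first to the second, so the first is closed.
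\end{proof}

Let $(H,a)$ be an instance as in Lemma~\ref{lem:separation}. Replace each node by a clique of size $c=k^2$, and join the cliques of adjacent nodes completely. The resulting graph has maximum degree less than $c(D+1)$. Put $q=c(D+1)+2$, and attach $q-1$ leaves to each of its nodes; a node and its leaves form a \emph{star}. This is the topology, and its maximum degree is less than $\Delta_k=2q$. The type sizes are
\[
|T_1|=qca+1,\qquad |T_2|=qca-1,\qquad |T_x|=qca\quad\text{for } 3\le x<k,
\]
and $T_k$ consists of the remaining agents. Its size is a multiple of $q$ and at least $qca$.

Given an $a$-separation $(A,B)$, give color $1$ to the stars arising from $A$ and color $2$ to those arising from $B$. Distribute the other stars among the other colors according to the type sizes. Then change one leaf from color $2$ to color $1$. Its agent has no profitable swap by Lemma~\ref{lem:leaf}, and all other agents have utility at least $1/2$. By Lemma~\ref{lem:sum}, this is an equilibrium.

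Conversely, consider an equilibrium. By Lemma~\ref{lem:leaf}, the leaf edges with a given pair of distinct colors all lie in one star. So at most $\binom k2$ stars are not monochromatic, and each color fills at least $ca-1-\binom k2>c(a-1)$ stars. Since $q$ does not divide $|T_1|$, some leaf is stranded; let $x,y$ be the colors on its edge. All $x$--$y$ edges are incident with the center of its star, so no edge joins a star filled by $x$ to a star filled by $y$. Let $A$ and $B$ be the sets of nodes of $H$ that give rise to a star filled by $x$ and by $y$, respectively. They are disjoint, no edge joins them, and each has at least $a$ nodes. Thus $H$ has an $a$-separation.
\end{proof}

\section{Conclusions and Open Problems}
For maximum degree three, the swap games without an equilibrium are one infinite family and one further game. For maximum degree four, deciding existence is NP-complete, even on planar graphs with two strategic types of equal size. The latter result also holds for every tolerance threshold $\tau>3/4$, since such a threshold does not change the profitable swaps on these graphs.

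For a fixed number $k\ge4$ of strategic types, our results place the onset of hardness between degree four and degree $k^{O(1)}$, and we do not know whether it grows with $k$. Our characterization also does not cover types that contain both strategic and stubborn agents; the complexity of such games for maximum degree three remains open. Finally, it would be interesting to know whether the problem is NP-hard on planar graphs with three strategic types, or on trees when the number of types is part of the input.

\end{document}
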